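\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\pJL}{p_{\rm JL}}

\begin{document}

\title[Morse index and uniqueness of the ground state]{\bf Morse index and uniqueness of the ground state in the energy supercritical Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cubic Gross--Pitaevskii equation with a harmonic potential in dimensions $d\geq 13$, we prove that the ground state of every amplitude, including the singular one, is unique, is nondegenerate, and has Morse index one. The solution curve is strictly monotone, and the Vakhitov--Kolokolov condition holds along all of it. This confirms the numerical predictions of Pelinovsky and Sobieszek. The same results hold for every power $p$ at or above the Joseph--Lundgren exponent $\pJL$ such that $p\geq\min\{3,1+16d^{-1}\log d\}$. They do not extend to all $p\geq \pJL$: in high dimensions and for $p$ close to $\pJL$, the Morse index of the singular and large-amplitude ground states is at least a constant multiple of $\sqrt d$.
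\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive radial solutions of the stationary Gross--Pitaevskii equation
\begin{equation}\label{GP}
(-\Delta+|x|^2)u-u^p=\lambda u,\qquad x\in\mathbb{R}^d,
\end{equation}
in the energy supercritical range $d\geq3$, $p>\frac{d+2}{d-2}$. The main example is the cubic equation, $p=3$ and $d\geq5$. We use the constants
\begin{equation}\label{constants}
m:=\frac{2}{p-1},\qquad \alpha:=d-2-2m>0,\qquad A^{p-1}:=m(d-2-m).
\end{equation}
A {\em ground state} is a solution of the boundary-value problem
\begin{equation}\label{BVP}
\left\{\begin{array}{ll}
u''+\frac{d-1}{r}u'+(\lambda-r^2)u+u^p=0,& r>0,\\[2pt]
u>0,\quad u'<0,\quad \lim\limits_{r\to\infty}u(r)=0,
\end{array}\right.
\end{equation}
of one of two types. It is {\em regular, with amplitude $b\in(0,\infty)$}, if $u(0)=b$ and $u'(0)=0$. It is {\em singular, with amplitude $b=\infty$}, if $r^mu(r)\to A$ as $r\to0$.

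Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $L^2_r:=L^2(\mathbb{R}^+,r^{d-1}dr)$. The mass of $u$ is $\|u\|^2$, and the energy space is $\E:=\{\varphi\in L^2_r:\ \varphi',r\varphi\in L^2_r\}$. The linearization of \eqref{BVP} at a ground state $u$ is
\begin{equation}\label{L}
\mathcal{L}:=-\frac{d^2}{dr^2}-\frac{d-1}{r}\frac{d}{dr}+r^2-\lambda-pu^{p-1}.
\end{equation}
By Hardy's inequality, $\mathcal{L}:\E\to\E^*$ is bounded for both types of ground state. The {\em Morse index} of $u$ is the largest dimension of a subspace of $\E$ on which the quadratic form of $\mathcal{L}$ is negative definite. We call $u$ {\em nondegenerate} if $\mathcal{L}$ has trivial kernel in $\E$.

In the energy subcritical range, the ground state is unique for each $\lambda<d$ \cite{HO1,HO2}. In the supercritical range, Selem and Kikuchi \cite{SK} found a branch of ground states with unbounded amplitude, and Selem, Kikuchi, and Wei \cite{SKW} constructed a singular ground state as its limit. As in the classical problem of \cite{JL}, the shape of the branch depends on the Joseph--Lundgren exponent
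\[
\pJL:=1+\frac{4}{d-4-2\sqrt{d-1}}\quad(d\geq11),\qquad \pJL:=\infty\quad(d\leq10).
\]
The condition $p\geq\pJL$ is equivalent to
\begin{equation}\label{K}
K:=pA^{p-1}=(m+2)(d-2-m)\leq\tfrac14(d-2)^2,
\end{equation}
and for $p=3$ it means $d\geq13$. The following is known for the cubic equation.
\begin{itemize}
\item Bizo\'n, Ficek, Pelinovsky, and Sobieszek \cite{BFPS} found, for each $b>0$, a ground state of amplitude $b$ with $\lambda=\lambda(b)\in(d-4,d)$. Under nondegeneracy assumptions, they showed that $\lambda(b)$ oscillates as $b\to\infty$ if $5\leq d\leq12$ and is eventually monotone if $d\geq13$. They left the uniqueness of $\lambda(b)$ open, and they questioned the proof of uniqueness of the singular solution given in \cite{SKW}.
\item Pelinovsky and Sobieszek \cite{PS} proved, for $d\geq13$ and under two nondegeneracy assumptions, that the Morse index is constant for large $b$ and equals that of the singular solution. Their computations indicate that the index is one for all $b$, and that the mass decreases in $\lambda$.
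\item Pelinovsky, Wei, and Wu \cite{PWW} showed that the Morse index of the singular solution is infinite for $5\leq d\leq12$, is one or two for $13\leq d\leq15$, and is one for $d\geq16$. In the last case they also obtained nondegeneracy.
\end{itemize}
These results leave the index undetermined in dimensions $13$, $14$, $15$, and they do not cover intermediate amplitudes in any dimension.

{\em Our aim is to determine the Morse index, and the whole set of ground states, at all amplitudes and with no nondegeneracy assumption.} We do so when
\begin{equation}\label{H}
d\geq11,\qquad p\geq\pJL,\qquad p\geq\min\Big\{3,\;1+\frac{16\log d}{d}\Big\}.
\end{equation}
This range contains the cubic equation for every $d\geq13$. It also contains every fixed $p>1$ once $d$ is large.

\begin{theorem}\label{thm-index}
Assume \eqref{H}. Then every ground state, regular or singular, is nondegenerate and has Morse index one.
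\end{theorem}

\begin{theorem}\label{thm-curve}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] For every $b\in(0,\infty]$ there is exactly one pair $(\lambda(b),u_b)$ such that $u_b$ is a ground state of amplitude $b$ for $\lambda=\lambda(b)$.
\item[(ii)] The function $\lambda(b)$ is $C^1$ on $(0,\infty)$, and $\lambda'(b)<0$. As $b\to0$, $\lambda(b)\to d$. As $b\to\infty$, $\lambda(b)\to\lambda_\infty:=\lambda(\infty)$ and $u_b\to u_\infty$ in $\E$. Thus there is exactly one ground state for each $\lambda\in[\lambda_\infty,d)$, and none for any other $\lambda$.
\item[(iii)] For $\lambda\in(\lambda_\infty,d)$, the mass of the ground state satisfies
\[
\frac{d}{d\lambda}\|u\|^2\leq-\frac{d-7}{40\lambda}\|u\|^2<0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The condition $p\geq\pJL$ is necessary. If it fails, the potential $pu^{p-1}\sim Kr^{-2}$ of a singular ground state exceeds the Hardy threshold, so its Morse index is infinite (see \cite{PWW} for $p=3$). By Proposition \ref{prop-exist} below, the index of regular ground states then tends to infinity with the amplitude. Hence, for $p\geq3$, Theorem \ref{thm-index} holds exactly when $p\geq\pJL$.
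\end{remark}

\begin{remark}
Let $u$ be regular. Since $-u'>0$ and $(\mathcal{L}+(d-1)r^{-2})(-u')=2ru>0$, the linearization is positive on all nonradial spherical harmonics. So under \eqref{H} it has one negative eigenvalue and no kernel in the whole of $L^2(\mathbb{R}^d)$. Part (iii) is the Vakhitov--Kolokolov condition, and therefore the standing wave $e^{-i\lambda t}u$ is spectrally stable (see \cite[Chapter 4]{Pel}). We make no claim about nonlinear stability.
\end{remark}

It is natural to expect that Theorem \ref{thm-index} holds for all $p\geq\pJL$, or at least that the bound two of \cite{PWW} does. Both statements are false.

\begin{theorem}\label{thm-large}
There is $d_0$ with the following property. Let $d\geq d_0$ and $\pJL\leq p\leq\pJL+\frac1{100}d^{-3/2}$. Then every singular ground state, and every regular ground state of sufficiently large amplitude, has Morse index at least $\sqrt d/1500$.
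\end{theorem}

\begin{remark}
Such ground states exist by Proposition \ref{prop-exist}. The Morse index is one at small amplitude, so in this range every continuous family joining small and large amplitudes contains degenerate ground states. For Dirichlet problems in a ball, Morse index estimates above $\pJL$ were obtained in \cite{GW}, and curves with finitely many turning points were studied in \cite{Miy,Kum}. For large $d$ we have $\pJL=1+4/d+\mathcal{O}(d^{-3/2})$. We do not determine the index for the powers between the range of Theorem \ref{thm-large} and the range \eqref{H}.
\end{remark}

The proofs of Theorems \ref{thm-index} and \ref{thm-curve} rest on one explicit function, $\bar u=Ar^{-m}e^{-kr^2/2}$. We show that the operator \eqref{L}, with $\bar u$ in place of $u$, is positive on the functions that vanish at $r=\sqrt{d/2}$, and that every ground state lies below $\bar u$. Vanishing at one point is a single linear condition, so the Morse index is at most one. The same positivity, applied to a pair of ground states, shows that their quotient is monotone, and this gives uniqueness.

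Comparison with an explicit inverse-square operator was used in \cite{PWW}, with the potential $Kr^{-2}$. The Gaussian factor in $\bar u$ is what makes the comparison decisive in every dimension $d\geq13$. The bound $u\leq\bar u$ is an analogue of the classical fact that, for $p\geq\pJL$, the regular Lane--Emden solutions lie below $Ar^{-m}$ \cite{JL,GNW}. For the mass we start from the standard scaling identity, which is also used in the recent two-dimensional result \cite{Bai}.

Section \ref{sec-prel} collects facts valid for all supercritical powers. Section \ref{sec-bound} proves the positivity and the upper bound, and Section \ref{sec-compare} compares two ground states. Section \ref{sec-JL} describes singular ground states for $p$ near $\pJL$. The three theorems are proved in Section \ref{sec-proofs}.

\section{Preliminary results}\label{sec-prel}

In this section $p>\frac{d+2}{d-2}$ is arbitrary. We write $s=r^2$ and $t=\log r$, a dot denotes $d/dt$, and $\Delta$ is the radial Laplacian. The Emden--Fowler substitution $u=Ar^{-m}\Psi(t)$ \cite{F} turns the differential equation in \eqref{BVP} into
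\begin{equation}\label{EF}
\ddot\Psi+\alpha\dot\Psi+A^{p-1}(\Psi^p-\Psi)+(\lambda s-s^2)\Psi=0.
\end{equation}
We set
\[
\Gamma:=2d-3m-2=2+\alpha+A^{p-1}/m .
\]

\begin{proposition}\label{prop-sing}
A singular ground state satisfies
\begin{equation}\label{expansion}
\Psi=1-\frac{\lambda}{2\Gamma}s+\mathcal{O}(s^2)\quad\text{as }t\to-\infty,
\end{equation}
and the expansion can be differentiated twice in $t$.
\end{proposition}

\begin{proof}
The function $Y=1-\Psi$ tends to zero as $t\to-\infty$ and solves
\[
\ddot Y+\alpha\dot Y+(p-1)A^{p-1}Y=\lambda s+\mathcal{O}(s^2+s|Y|+Y^2).
\]
Both characteristic roots of the left side have negative real part, so nonzero homogeneous solutions are unbounded as $t\to-\infty$. Hence $Y$ is the convolution of the right side with the causal Green function, which decays exponentially together with its derivative. Thus $y(t)=\sup_{t'\leq t}|Y(t')|$ satisfies $y\leq C(s+sy+y^2)$, and so $y=\mathcal{O}(s)$. The right side is then $\lambda s+\mathcal{O}(s^2)$. Since $4+2\alpha+(p-1)A^{p-1}=2\Gamma$, the claim follows.
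\end{proof}

Consequently, every ground state has $u=\mathcal{O}(r^{-m})$ and $u'=\mathcal{O}(r^{-m-1})$ as $r\to0$. For large $r$ we have $\Delta u\geq\frac12r^2u$, so $u=\mathcal{O}(e^{-r^2/4})$ by the maximum principle. The equation then gives Gaussian decay of $u'$ and $u''$. Because $\alpha>0$, it follows that $u\in\E$, that $u^{p+1}r^{d-1}$ is integrable, and that no boundary terms at $0$ or $\infty$ arise in the integrations by parts below.

The lower bound on $\lambda$ in the next proposition sharpens the bound $\lambda>d-4$ of \cite{BFPS} to $\lambda\geq\sqrt{d^2-16}$ in the cubic case.

\begin{proposition}\label{prop-basic}
Every ground state of amplitude $b\in(0,\infty]$ satisfies
\begin{equation}\label{basic}
u'+ru<0\quad(r>0),\qquad 0<d-\lambda<b^{p-1},
\end{equation}
and
\begin{equation}\label{lambda-low}
\lambda\geq\sqrt{d^2-4(m+1)^2}=\sqrt{\alpha(2d-\alpha)}.
\end{equation}
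\end{proposition}

\begin{proof}
The function $F=r^{d-1}e^{-r^2/2}(u'+ru)$ tends to zero at both ends of $(0,\infty)$, and
\begin{equation}\label{F}
F'=r^{d-1}e^{-r^2/2}(d-\lambda-u^{p-1})u.
\end{equation}
The factor $d-\lambda-u^{p-1}$ is strictly increasing. It must therefore change sign exactly once, from negative to positive. This gives \eqref{basic}.

Let $N=\int_0^\infty u^{p+1}r^{d-1}dr$ and $\vartheta=2(m+1)/d\in(0,1)$. Testing the equation with $u$ and with $ru'+\frac d2u$ gives
\[
\|u'\|^2+\|ru\|^2=\lambda\|u\|^2+N,\qquad \vartheta\,(\|u'\|^2-\|ru\|^2)=N.
\]
We eliminate $N$ and use the uncertainty principle $2\|u'\|\|ru\|\geq d\|u\|^2$:
\[
\lambda\|u\|^2=(1-\vartheta)\|u'\|^2+(1+\vartheta)\|ru\|^2\geq d\sqrt{1-\vartheta^2}\,\|u\|^2 .
\]
This is \eqref{lambda-low}.
\end{proof}

Part (i) of the following statement is \cite[Theorem 1.1]{BFPS} when $p=3$. Part (ii) is a form of the convergence result of \cite{SKW}, which builds on \cite{MP}. We need both for general $p$, and without any uniqueness claim, so we prove them in Appendix \ref{app}.

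\begin{proposition}\label{prop-exist}
{\rm (i)} For every $b\in(0,\infty)$ there is a ground state of amplitude $b$, for some $\lambda$.

{\rm (ii)} Let $(\lambda_n,u_n)$ be regular ground states whose amplitudes tend to $b\in(0,\infty]$. Then, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $C^1_{\rm loc}(0,\infty)$, where $(\lambda,u)$ is a ground state of amplitude $b$. If $b<\infty$, then $u_n\to u$ uniformly on $[0,\infty)$.
\end{proposition}

\section{Upper bound on the ground states}\label{sec-bound}

Assume \eqref{H} in this section and the next. Put
\[
R:=\sqrt{d/2},\qquad \sigma:=\frac{r^2}{R^2},\qquad \beta:=\max\Big\{\frac{d}{4m},\frac{15}{4}\Big\},\qquad k:=\frac{2m\beta}{d},
\]
and define
\begin{equation}\label{ubar}
\bar u:=Ar^{-m}e^{-kr^2/2},\qquad V:=p\bar u^{p-1}=Kr^{-2}e^{-\beta\sigma}.
\end{equation}
By \eqref{K} and \eqref{H}, one of the following cases occurs.
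\begin{itemize}
\item[(a)] $d\geq13$ and $m\leq1$. Then $K\leq3(d-3)$ and $\beta\geq15/4$.
\item[(b)] $d=12$. Then $m<0.7$, $K\leq25$, and $\beta>4$.
\item[(c)] Either $d=11$, in which case $m<0.34$, or $p<3$, in which case $d\geq27$ and $m\leq d/(8\log d)$. Then $K\leq(d-2)^2/4$ and $\beta\geq\max\{6,2\log d\}$.
\end{itemize}
In all cases
\begin{equation}\label{parameters}
10m\leq d-2,\qquad \tfrac12\leq k\leq\tfrac{15}{26},\qquad k\Gamma<\sqrt{d^2-4(m+1)^2}.
\end{equation}
The first inequality is immediate. Next, $k=\max\{\frac12,\frac{15m}{2d}\}$ equals $\frac12$ except in case (a) with $d\in\{13,14\}$, which gives the second. If $k=\frac12$, the third inequality reads $d(3m+2)>\frac{25}{4}m^2+11m+5$, and this holds because $d\geq\max\{11,10m\}$. If $k>\frac12$, then $k\Gamma\leq\frac{15}{2d}(2d-5)<12.33<\sqrt{153}\leq\sqrt{d^2-4(m+1)^2}$.

For a potential $W$, we write
\[
Q_{\lambda,W}(\varphi):=\int_0^\infty\big[(\varphi')^2+(r^2-\lambda-W)\varphi^2\big]r^{d-1}dr .
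\]

\begin{lemma}\label{lem-hardy}
Let $\lambda<d$ and $0\leq W\leq V$. If $\varphi\in\E$ and $\varphi(R)=0$, then
\begin{equation}\label{hardy}
Q_{\lambda,W}(\varphi)\geq(d-\lambda)\|\varphi\|^2+\frac{19}{5}\int_R^\infty\varphi^2r^{d-1}dr.
\end{equation}
In particular, $\E$ has no two-dimensional subspace on which $Q_{\lambda,W}\leq0$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{hardy}, since every two-dimensional subspace contains a nonzero function that vanishes at $R$.

To prove \eqref{hardy}, it suffices to bound $Q_{d,V}$. By density and Hardy's inequality, we may take $\varphi$ smooth with compact support in $(0,R)$ or in $(R,\infty)$. If $h$ is smooth and positive on that interval, the substitution $\varphi=h\psi$ gives
\begin{equation}\label{substitution}
Q_{d,V}(\varphi)\geq\int\Big[\frac{(-\Delta+r^2-d)h}{h}-V\Big]\varphi^2r^{d-1}dr.
\end{equation}

{\em The interval $(R,\infty)$.} The function $h=(r^2-R^2)e^{-r^2/2}$ satisfies $(-\Delta+r^2-d)h=4h$. On this interval $V\leq2Ke^{-\beta}/d$. This is at most $6e^{-15/4}$ in cases (a) and (b), and at most $1/(2d)$ in case (c). Hence $V<1/5$, and the bracket in \eqref{substitution} is at least $19/5$.

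{\em The interval $(0,R)$.} Let $\tau=1-\sigma$. For a constant $g>0$, take
\[
h=\tau\,r^{-g}\exp\big(-\tfrac12r^2+g\sigma-\tfrac14g\sigma^2\big).
\]
Then $-rh'/h=r^2+\zeta$ with $\zeta=2\sigma/\tau+g\tau^2$. Using $\dot\sigma=2\sigma$, we find
\[
r^2\,\frac{(-\Delta+r^2-d)h}{h}=\dot\zeta-\zeta^2+(d\tau-2)\zeta=P_d(\sigma),
\]
where
\begin{equation}\label{P}
P_d(\sigma):=2d\sigma-8g\sigma\tau+g\tau^2(d\tau-2-g\tau^2).
\end{equation}
It remains to choose $g$ so that
\begin{equation}\label{goal}
P_d(\sigma)\geq Ke^{-\beta\sigma},\qquad 0\leq\sigma\leq1.
\end{equation}
We shall use that, by concavity of $\log\tau$,
\begin{equation}\label{tau}
\tau^3\geq64^{-\sigma}\geq e^{-17\sigma/4},\qquad 0\leq\sigma\leq\tfrac12.
\end{equation}

{\em Case} (a). Take $g=5$. Then $P_{13}=30-89\sigma+75\sigma^2+35\sigma^3-25\sigma^4$, and
\[
4P_{13}'+15P_{13}=94-735\sigma+(1545+125\sigma-375\sigma^2)\sigma^2 .
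\]
On $[0,\frac12]$ this is at least $94-735\sigma+1500\sigma^2$, which has negative discriminant. On $[\frac12,1]$ it is at least $94-735\sigma+1295\sigma^2>0$. Hence $e^{15\sigma/4}P_{13}$ is increasing, and $P_{13}\geq30e^{-15\sigma/4}$. Next,
\[
P_d=P_{13}+(d-13)(2\sigma+5\tau^3),\qquad 2\sigma+5\tau^3\geq3e^{-15\sigma/4}.
\]
The inequality follows from \eqref{tau} on $[0,\frac12]$, and from $2\sigma\geq1>3e^{-15/8}$ on $[\frac12,1]$. Thus $P_d\geq3(d-3)e^{-15\sigma/4}$, which gives \eqref{goal}.

{\em Case} (b). Take $g=5$ again. Then $P_{12}=25-76\sigma+60\sigma^2+40\sigma^3-25\sigma^4$, and
\[
P_{12}'+4P_{12}=24-184\sigma+(360+60\sigma-100\sigma^2)\sigma^2 .
\]
On $[0,\frac12]$ this is at least $24-184\sigma+360\sigma^2$, which has negative discriminant. On $[\frac12,1]$ it is at least $24-184\sigma+320\sigma^2>0$. Hence $P_{12}\geq25e^{-4\sigma}$, which gives \eqref{goal}.

{\em Case} (c). Take $g=(d-2)/2$, so that $K\leq g^2$. Since $6g\tau^2\leq4+\frac94g^2\tau^4$, we have
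\begin{align*}
P_d&=g^2\tau^3(1+\sigma)-6g\sigma\tau^2+4g\sigma^3+4\sigma\\
&\geq g^2\tau^3\big(1-\tfrac54\sigma+\tfrac94\sigma^2\big)+4g\sigma^3\;\geq\; g^2\tau^3e^{-5\sigma/4}+4g\sigma^3 .
\end{align*}
On $[0,\frac12]$, \eqref{tau} gives $P_d\geq g^2e^{-11\sigma/2}\geq g^2e^{-\beta\sigma}$. On $[\frac12,1]$, we have $P_d\geq g/2\geq g^2/d\geq g^2e^{-\beta\sigma}$, because $\beta\geq2\log d$. This proves \eqref{goal} in the last case.
\end{proof}

\begin{lemma}\label{lem-barrier}
Every ground state satisfies $u<\bar u$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Define $r_*$ by $r_*^2=m/(1-k)$. By \eqref{parameters}, $r_*<R$. Substituting $\Psi=e^{-ks/2}$ in \eqref{EF} and writing $x=ks/m$, we obtain
\begin{equation}\label{residual}
\frac{r^2}{\bar u}\big[\Delta\bar u+(\lambda-r^2)\bar u+\bar u^p\big]
=(\lambda-k\Gamma)s+A^{p-1}(e^{-x}-1+x)-(1-k^2)s^2 .
\end{equation}
By \eqref{lambda-low} and \eqref{parameters}, $\lambda>k\Gamma$. We also have $e^{-x}-1+x\geq x^2/(2+x)$ for $x\geq0$, and $2+x\leq(2-k)/(1-k)$ for $r\leq r_*$. Finally, \eqref{parameters} gives
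\[
\frac{A^{p-1}k^2}{m^2}=\frac{(d-2-m)k^2}{m}\geq\frac94\geq(1+k)(2-k).
\]
Together these show that \eqref{residual} is nonnegative on $(0,r_*]$. By convexity of $u\mapsto u^p$, the difference $D=\bar u-u$ then satisfies
\begin{equation}\label{D}
(-\Delta+r^2-\lambda)D\leq\bar u^p-u^p\leq VD\quad\text{on }(0,r_*].
\end{equation}

We have $D>0$ near $r=0$. This is clear if $u$ is regular, and it follows from \eqref{expansion} and $\lambda>k\Gamma$ if $u$ is singular. Suppose that $D$ has a first zero $r_0\leq r_*$. Let $\varphi=D$ on $(0,r_0)$ and $\varphi=0$ elsewhere. Then $\varphi\in\E$ and $\varphi(R)=0$, while \eqref{D} gives $Q_{\lambda,V}(\varphi)\leq0$. This contradicts \eqref{hardy}. Hence $u<\bar u$ on $(0,r_*]$.

For $r\geq r_*$, \eqref{basic} gives $r\,(\log(u/\bar u))'<m-(1-k)r^2\leq0$, so the inequality persists.
\end{proof}

\section{Comparison of two ground states}\label{sec-compare}

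Let $(\lambda_1,u_1)$ and $(\lambda_2,u_2)$ be ground states with amplitudes $b_1,b_2\in(0,\infty]$. Put $\delta=\lambda_1-\lambda_2$ and $\theta=u_2/u_1$. Define
\[
W_{12}:=\frac{u_2^p-u_1^p}{u_2-u_1},\qquad B:=u_1\,\frac{u_2^{p-1}-u_1^{p-1}}{u_2-u_1}>0,
\]
where the quotients are read as derivatives at points with $u_1=u_2$. By Lemma \ref{lem-barrier}, $0<W_{12}\leq V$. The operator $\mathcal{L}_{12}:=-\Delta+r^2-\lambda_1-W_{12}$ satisfies
\begin{equation}\label{L12}
\mathcal{L}_{12}u_1=-Bu_2,\qquad \mathcal{L}_{12}(u_2-u_1)=-\delta u_2 .
\end{equation}
Testing the equation for each ground state with the other one gives
\begin{equation}\label{cross}
\langle u_1u_2,\,u_2^{p-1}-u_1^{p-1}\rangle=\delta\langle u_1,u_2\rangle .
\end{equation}

\begin{lemma}\label{lem-ratio}
If $\delta\geq0$, then $\theta$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose not, and let $J\subset(0,\infty)$ be a connected component of the set $\{\theta'>0\}$.

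The function $B$ is decreasing on $J$. Indeed, if $p\geq2$, then
\[
B=(p-1)u_1\int_0^1\big((1-y)u_1+yu_2\big)^{p-2}dy,
\]
and $u_1,u_2$ are decreasing. If $p<2$, then $B=u_1^{p-1}(\theta^{p-1}-1)/(\theta-1)$, and the last quotient is a decreasing function of $\theta$ by concavity.

Let $\tilde\theta$ be the continuous function on $(0,\infty)$ that equals $\theta$ on $J$ and is constant on each side of $J$. It is $C^1$, because $\theta'=0$ at any endpoint of $J$ in $(0,\infty)$. Put $\tilde u=\tilde\theta u_1\in\E$. Let $W=W_{12}$ on $J$ and $W=u_1^{p-1}$ elsewhere, so that $0\leq W\leq V$. By \eqref{L12}, the operator $\tilde{\mathcal{L}}=-\Delta+r^2-\lambda_1-W$ satisfies
\[
\tilde{\mathcal{L}}u_1=-Bu_2\mathbf{1}_J,\qquad \tilde{\mathcal{L}}\tilde u=-(B+\delta)u_2\mathbf{1}_J
\]
in $\E^*$. Let $d\nu=u_1u_2r^{d-1}dr$ on $J$. In the basis $\{u_1,\tilde u\}$, the symmetric matrix of the form $-Q_{\lambda_1,W}$ has entries
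\[
a_{11}=\int B\,d\nu>0,\quad a_{12}=\int B\theta\,d\nu=\int(B+\delta)\,d\nu,\quad a_{22}=\int(B+\delta)\theta\,d\nu .
\]
Using each of the two expressions for $a_{12}$ once, we obtain
\begin{align*}
a_{11}a_{22}-a_{12}^2&=\delta\Big[\int B\,d\nu\int\theta\,d\nu-\int B\theta\,d\nu\int d\nu\Big]\\
&=-\frac\delta2\iint\big(B(r)-B(\rho)\big)\big(\theta(r)-\theta(\rho)\big)\,d\nu(r)\,d\nu(\rho)\geq0,
\end{align*}
since $B$ decreases and $\theta$ increases on $J$. Thus $Q_{\lambda_1,W}\leq0$ on the span of $u_1$ and $\tilde u$. This span is two-dimensional, which contradicts Lemma \ref{lem-hardy}.
\end{proof}

\begin{lemma}\label{lem-order}
If $\delta=0$, then $u_1=u_2$. If $\delta>0$, then $u_2>u_1$ on $(0,R]$, the ground state $u_1$ is regular, and $b_1<b_2$.
\end{lemma}

\begin{proof}
If $\delta=0$, Lemma \ref{lem-ratio} applies to both $\theta$ and $1/\theta$. So $\theta$ is constant, and \eqref{cross} gives $\theta=1$.

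Let $\delta>0$, and suppose that $u_2(R)\leq u_1(R)$. Then $\varphi=\max\{u_2-u_1,0\}$ vanishes at $R$, and \eqref{L12} gives $Q_{\lambda_1,W_{12}}(\varphi)=-\delta\langle u_2,\varphi\rangle\leq0$. By \eqref{hardy}, $\varphi=0$. Thus $u_2\leq u_1$ everywhere, which contradicts \eqref{cross}.

Hence $\theta(R)>1$. By Lemma \ref{lem-ratio}, $\theta\geq\theta(R)>1$ on $(0,R]$. If $u_1$ were singular, we would have $\theta\leq\bar u/u_1\to1$ as $r\to0$. So $u_1$ is regular, and $b_2\geq\theta(R)b_1>b_1$.
\end{proof}

\section{Singular ground states near the Joseph--Lundgren exponent}\label{sec-JL}

In this section $\pJL\leq p\leq\pJL+\frac1{100}d^{-3/2}$, and $u$ is a singular ground state. Every statement is made for $d$ larger than an absolute constant.

At $p=\pJL$ we have $\alpha=2+2\sqrt{d-1}$, and $\partial\alpha/\partial p=m^2<d^2/4$. Therefore
\begin{equation}\label{alpha}
2+2\sqrt{d-1}\leq\alpha\leq2+2\sqrt{d-1}+\tfrac1{400}\sqrt d,\qquad \frac{m}{d}\to\frac12\quad\text{as }d\to\infty .
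\end{equation}
We introduce the variables
\[
z:=-\frac{\dot\Psi}{\alpha\Psi},\qquad \Omega:=\frac{4(p-1)r^2u^{p-1}}{\alpha^2},\qquad x:=\frac{8\lambda s}{\alpha^3},
\]
and the constants $\varepsilon:=2/\alpha$ and $\kappa:=\alpha^3/(4\lambda^2)$. As $t\to-\infty$, $\Omega$ tends to $\Omega_*=4(d-2+\alpha)/\alpha^2$. By \eqref{alpha} and \eqref{lambda-low},
\begin{equation}\label{Omega}
\tfrac{199}{200}\leq\Omega_*\leq1,\qquad 0<\kappa\leq\frac{\alpha^2}{8d-4\alpha}\leq1 .
\end{equation}

\begin{lemma}\label{lem-profile}
Wherever $x\leq\frac1{40}$, we have $\frac12x\leq z\leq\frac32x$ and $|1-\Omega|\leq\frac1{100}$.
\end{lemma}

\begin{proof}
By \eqref{EF}, the function $Z=\alpha z$ satisfies
\[
\dot Z=Z^2-\alpha Z+A^{p-1}(\Psi^{p-1}-1)+\lambda s-s^2 .
\]
Differentiating once more gives $\ddot Z+(\alpha-2Z)\dot Z+\frac14\alpha^2\Omega Z=2\lambda s-4s^2$. In the new variables,
\begin{equation}\label{z}
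\Big(\varepsilon\frac{d}{dt}+1\Big)^2z=x-\kappa x^2+(1-\Omega)z+2\varepsilon\frac{d}{dt}(z^2),\qquad \dot\Omega=-\frac{2\alpha}{m}z\Omega .
\end{equation}
The causal Green function of the operator on the left is $G(t)=\varepsilon^{-2}te^{-t/\varepsilon}$, $t\geq0$. It satisfies
\[
G\geq0,\qquad G(0)=0,\qquad \int_0^\infty G\,dt=1,\qquad \varepsilon\int_0^\infty|\dot G|\,dt=\frac2e<1 .
\]
By Proposition \ref{prop-sing}, $z$ and $\dot z$ are $\mathcal{O}(x)$ as $t\to-\infty$. Since $\dot x=2x$, it follows that
\begin{equation}\label{duhamel}
z=\frac{x}{(1+2\varepsilon)^2}+G*\big[(1-\Omega)z-\kappa x^2\big]+2\varepsilon\,\dot G*z^2 .
\end{equation}
The same proposition shows that, as $t\to-\infty$,
\[
\frac zx\to\frac{\alpha^2}{8\Gamma}=\frac{\alpha^2}{4(d+2+3\alpha)}<\frac{1}{\Omega_*}<2 .
\]

Suppose that $|z|\leq2x$ on $(-\infty,t]$ and that $x(t)\leq\frac1{40}$. On this half-line, the second equation in \eqref{z} gives $|\log(\Omega/\Omega_*)|\leq2\alpha x/m$, which tends to zero as $d\to\infty$ by \eqref{alpha}. So $|1-\Omega|\leq\frac1{100}$ there, by \eqref{Omega}. Now \eqref{duhamel} yields
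\[
\Big|z-\frac{x}{(1+2\varepsilon)^2}\Big|\leq\frac{x}{50}+x^2+8x^2\leq\frac x4 .
\]
Since $\varepsilon$ is small, $\frac12x\leq z\leq\frac32x$ on $(-\infty,t]$. This improves the assumed bound $|z|\leq2x$, and the lemma follows by continuity.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-index}]
Let $Q=Q_{\lambda,pu^{p-1}}$ be the quadratic form of $\mathcal{L}$. Since $\mathcal{L}u=-(p-1)u^p$, we have $Q(u)<0$. By Lemma \ref{lem-barrier}, $pu^{p-1}\leq V$. So, by Lemma \ref{lem-hardy}, $\E$ has no two-dimensional subspace on which $Q\leq0$. Hence the Morse index is one.

If $\mathcal{L}\varphi=0$ for some nonzero $\varphi\in\E$, then $\varphi$ is not a multiple of $u$, and $Q\leq0$ on the span of $u$ and $\varphi$. This is impossible, so $u$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curve}]
{\em Uniqueness and continuity.} Proposition \ref{prop-exist} provides a ground state of every amplitude $b\in(0,\infty]$. By Lemma \ref{lem-order}, two ground states of the same amplitude have the same $\lambda$, and therefore coincide. This proves (i).

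The same lemma shows that $\lambda(b)$ is strictly decreasing on $(0,\infty]$. By Proposition \ref{prop-exist}(ii) and uniqueness, it is continuous on $(0,\infty]$. By \eqref{basic}, $\lambda(b)\to d$ as $b\to0$. So $b\mapsto\lambda(b)$ is a homeomorphism from $(0,\infty]$ onto $[\lambda_\infty,d)$.

As $b\to\infty$, $u_b\to u_\infty$ pointwise. Since $u_b\leq\bar u$, the convergence also holds in $L^2$ and $L^{p+1}$ with respect to $r^{d-1}dr$. The identity $\|u'\|^2+\|ru\|^2=\lambda\|u\|^2+\int u^{p+1}r^{d-1}dr$ then gives convergence of the norms in $\E$, and hence strong convergence in $\E$.

{\em Differentiability.} Fix $\lambda\in(\lambda_\infty,d)$, with ground state $u$. The operator $\mathcal{L}$ is self-adjoint in $L^2_r$ with discrete spectrum, and it is invertible by Theorem \ref{thm-index}. Put
\[
\eta:=-\mathcal{L}^{-1}u .
\]
We use the notation of Section \ref{sec-compare}, with $(\lambda_1,u_1)=(\lambda,u)$ and $\lambda_2=\lambda-\delta$, and we let $\delta\to0$. Then $u_2\to u$ uniformly and in $L^2_r$, and $W_{12}\to pu^{p-1}$ uniformly. By \eqref{L12},
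\[
\frac{u_2-u}{\delta}=-\mathcal{L}_{12}^{-1}u_2\longrightarrow\eta
\]
in $L^2_r$. By local elliptic estimates, the convergence is also locally uniform on $[0,\infty)$. In the same two senses, $\eta$ depends continuously on $\lambda$. Therefore $b$ and $\|u\|^2$ are $C^1$ functions of $\lambda$, with
\begin{equation}\label{derivatives}
\frac{db}{d\lambda}=-\eta(0),\qquad \frac{d}{d\lambda}\|u\|^2=-2\langle\eta,u\rangle .
\end{equation}
Letting $\delta\downarrow0$ in Lemmas \ref{lem-ratio} and \ref{lem-order}, we see that $\eta/u$ is nonincreasing and that
\begin{equation}\label{eta}
\eta\geq0\quad\text{on }[0,R].
\end{equation}
Moreover, $(p-1)\langle\eta,u^p\rangle=-\langle\eta,\mathcal{L}u\rangle=\|u\|^2$, so $\eta$ is positive somewhere. Hence $\eta(0)>0$, and this completes the proof of (ii).

{\em The mass.} Direct differentiation gives the scaling identity
\[
\mathcal{L}(mu+ru')=2\lambda u-4r^2u .
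\]
We pair it with $\eta$ and use $\langle u,ru'\rangle=-\frac d2\|u\|^2$. With $\eta_-:=\max\{-\eta,0\}$, this yields
\begin{equation}\label{scaling}
2\lambda\langle\eta,u\rangle=\Big(\frac d2-m\Big)\|u\|^2+4\langle\eta,r^2u\rangle\geq\Big(\frac d2-m\Big)\|u\|^2-4\|\eta_-\|\,\|r^2u\| .
\end{equation}
We estimate the two factors in the last term.

By \eqref{basic}, for $j=0$ and $j=2$,
\[
\int_0^\infty r^{j+2}u^2r^{d-1}dr\leq-\int_0^\infty r^{j+d}uu'\,dr=\frac{d+j}{2}\int_0^\infty r^ju^2r^{d-1}dr .
\]
Hence $\|r^2u\|\leq\frac12\sqrt{d(d+2)}\,\|u\|\leq\frac12(d+1)\|u\|$.

Next, at most half of the mass lies in $\{r>R\}$. To see this, let $\mu(y)=r^du(r)^2$ at $r=Re^y$, so that $\|u\|^2=\int_{\mathbb{R}}\mu\,dy$. Since $e^{r^2/2}u$ is decreasing,
\[
\frac{\mu(y)}{\mu(-y)}\leq e^{-d(\sinh2y-2y)}\leq1,\qquad y>0 .
\]
By \eqref{eta}, $\eta_-$ vanishes on $[0,R]$. Testing $\mathcal{L}\eta=-u$ with $\eta_-$ and using \eqref{hardy}, we get
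\[
\frac{19}{5}\|\eta_-\|^2\leq Q_{\lambda,pu^{p-1}}(\eta_-)=\langle u,\eta_-\rangle\leq\frac{1}{\sqrt2}\|u\|\,\|\eta_-\| .
\]

Combining the two estimates,
\[
4\|\eta_-\|\,\|r^2u\|\leq\frac{10(d+1)}{19\sqrt2}\|u\|^2\leq\frac{3(d+1)}{8}\|u\|^2 .
\]
By \eqref{parameters}, $\frac d2-m\geq\frac15(2d+1)$. So \eqref{scaling} gives $2\lambda\langle\eta,u\rangle\geq\frac1{40}(d-7)\|u\|^2$. In view of \eqref{derivatives}, this is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
First let $u$ be singular. In the notation of Section \ref{sec-JL}, let $I$ be the $t$-interval on which $\frac1{80}<x<\frac1{40}$. Its length is $\frac12\log2$. For $\phi\in H^1_0(I)$, put $\varphi=r^{-(d-2)/2}\phi(\log r)\in\E$. Writing $\varphi=u\psi$ and using the equation for $u$, we obtain
\begin{align*}
Q_{\lambda,pu^{p-1}}(\varphi)&=\int_0^\infty\big[(\psi')^2-(p-1)u^{p-1}\psi^2\big]u^2r^{d-1}dr\\
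&=\int_I\Big[\Big(\dot\phi-\frac\alpha2(1-2z)\phi\Big)^2-\frac{\alpha^2}{4}\Omega\phi^2\Big]dt .
\end{align*}
By Lemma \ref{lem-profile}, on $I$ we have $0\leq1-2z\leq1-\frac1{80}$ and $\sqrt\Omega\geq1-\frac1{160}$. By the triangle inequality, the form is therefore negative whenever
\begin{equation}\label{negative}
\|\dot\phi\|_{L^2(I)}<\frac{\alpha}{320}\|\phi\|_{L^2(I)} .
\end{equation}
On the span of the first $n$ Dirichlet eigenfunctions of $I$, we have $\|\dot\phi\|_{L^2(I)}\leq\frac{2\pi n}{\log2}\|\phi\|_{L^2(I)}$. Now $640\pi/\log2<2910$ and $\alpha>2\sqrt d$. So, for large $d$, \eqref{negative} holds for all nonzero $\phi$ in this span with $n=\lceil\sqrt d/1500\rceil$. The Morse index of $u$ is thus at least $n$.

Now suppose that, for such $d$ and $p$, there are regular ground states with amplitudes tending to infinity and Morse index less than $n$. By Proposition \ref{prop-exist}(ii), a subsequence converges locally uniformly to a singular ground state, and the values of $\lambda$ converge as well. The $n$-dimensional space constructed above for this limit consists of functions supported in a fixed compact subset of $(0,\infty)$. The forms along the subsequence are therefore eventually negative definite on it, which is a contradiction.
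\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-exist}}\label{app}

(i) We follow the shooting argument of \cite{BFPS}. Let $f$ solve the differential equation in \eqref{BVP}, with nonlinearity $|f|^{p-1}f$ and with $f(0)=b$, $f'(0)=0$. Let $I_-$ be the set of $\lambda$ for which there is $r>0$ with $f>0$ on $[0,r]$ and $f'(r)>0$. Let $I_+$ be the set of $\lambda\notin I_-$ for which $f$ has a zero.

The set $I_-$ is open. It contains $(-\infty,-b^{p-1}]$, because for such $\lambda$ we have $(r^{d-1}f')'>0$ for small $r>0$.

Let $\lambda\notin I_-$. Then $f''(0)<0$, and $f'\leq0$ as long as $f>0$. If $f'(r_0)=0$ at a point $r_0>0$ of this range, then $f''(r_0)=0$ and $f'''(r_0)=2r_0f(r_0)>0$, which would make $f'$ positive nearby. So $f'<0$ up to and including the first zero of $f$, if there is one. It follows that $I_+$ is open.

For $\lambda=d$, formula \eqref{F} shows that $F=r^{d-1}e^{-r^2}(e^{r^2/2}f)'$ is negative and decreasing as long as $f>0$. This forces $f$ to vanish, with $f'<0$ before that point. Hence $d\in I_+$.

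The sets $I_\pm$ are disjoint, open, and nonempty, so some $\lambda$ lies in neither. For this $\lambda$, $f>0$ and $f'<0$ on $(0,\infty)$. A positive limit of $f$ at infinity would give $(r^{d-1}f')'\to+\infty$, which is impossible. So $f$ is a ground state.

(ii) By Proposition \ref{prop-basic}, we may assume that $\lambda_n\to\lambda$, and each function $e^{r^2/2}u_n$ is decreasing. Any nonzero limit $u$ of $u_n$ in $C^1_{\rm loc}(0,\infty)$ is thus a nonnegative solution for which $e^{r^2/2}u$ is nonincreasing. Such a solution cannot vanish, by uniqueness for the initial-value problem, so it satisfies \eqref{BVP}. If $b<\infty$, the claim now follows from continuous dependence on $(b,\lambda)$ and the bound $u_n\leq u_n(0)e^{-r^2/2}$.

Let $b=\infty$, and put $b_n=u_n(0)$. For $\Psi\geq0$, define
\[
\mathcal{H}=\frac12\dot\Psi^2+A^{p-1}\Big(\frac{\Psi^{p+1}-1}{p+1}-\frac{\Psi^2-1}{2}\Big).
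\]
This function is nonnegative and coercive, and it vanishes only at $(\Psi,\dot\Psi)=(1,0)$. Along $u_n$, and for $t\leq0$, equation \eqref{EF} gives
\begin{equation}\label{lyapunov}
\dot{\mathcal{H}}_n=-\alpha\dot\Psi_n^2-(\lambda_ns-s^2)\Psi_n\dot\Psi_n\leq Cs^2(1+\mathcal{H}_n),
\end{equation}
with $C$ independent of $n$.

The rescaled functions $b_n^{-1}u_n(b_n^{-1/m}\rho)$ converge in $C^1_{\rm loc}[0,\infty)$ to the radial solution $U$ of $\Delta U+U^p=0$ with $U(0)=1$. It is classical \cite{F,JL} that, for supercritical $p$, $U$ is positive, $\rho^mU(\rho)\to A$, and $\rho\,(\rho^mU)'\to0$ as $\rho\to\infty$. Hence
\[
\lim_{\rho\to\infty}\ \lim_{n\to\infty}\mathcal{H}_n\big(\log(\rho\,b_n^{-1/m})\big)=0 .
\]
Integrating \eqref{lyapunov} from $\log(\rho\,b_n^{-1/m})$, we obtain $\limsup_n\mathcal{H}_n(t)\leq e^{Cs^2}-1$ for every $t\leq0$.

This estimate, together with the bound $u_n(r)\leq u_n(1)e^{(1-r^2)/2}$ for $r\geq1$ and the differential equation, gives a subsequence that converges in $C^1_{\rm loc}(0,\infty)$. Its limit satisfies $\mathcal{H}\to0$, and so $\Psi\to1$, as $t\to-\infty$. The limit is therefore a singular ground state. \qed

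\begin{thebibliography}{99}

\bibitem{Bai} M. Bai, Strict mass monotonicity for the two-dimensional Gross--Pitaevskii equation with harmonic and quartic traps, arXiv:2612.26125 (2026).

\bibitem{BFPS} P. Bizo\'n, F. Ficek, D. E. Pelinovsky, and S. Sobieszek, Ground state in the energy super-critical Gross--Pitaevskii equation with a harmonic potential, Nonlinear Anal. {\bf 210} (2021) 112358.

\bibitem{F} R. H. Fowler, Further studies of Emden's and similar differential equations, Quart. J. Math. {\bf 2} (1931) 259--288.

\bibitem{GNW} C. Gui, W.-M. Ni, and X. Wang, On the stability and instability of positive steady states of a semilinear heat equation in $\mathbb{R}^n$, Comm. Pure Appl. Math. {\bf 45} (1992) 1153--1181.

\bibitem{GW} Z. Guo and J. Wei, Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent, Trans. Amer. Math. Soc. {\bf 363} (2011) 4777--4799.

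\bibitem{HO1} M. Hirose and M. Ohta, Structure of positive radial solutions to scalar field equations with harmonic potential, J. Differential Equations {\bf 178} (2002) 519--540.

\bibitem{HO2} M. Hirose and M. Ohta, Uniqueness of positive solutions to scalar field equations with harmonic potential, Funkcial. Ekvac. {\bf 50} (2007) 67--100.

\bibitem{JL} D. Joseph and T. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Ration. Mech. Anal. {\bf 49} (1973) 241--269.

\bibitem{Kum} K. Kumagai, Classification of bifurcation diagrams for semilinear elliptic equations in the critical dimension, arXiv:2309.00990 (2023).

\bibitem{MP} F. Merle and L. Peletier, Positive solutions of elliptic equations involving supercritical growth, Proc. Roy. Soc. Edinburgh {\bf 118A} (1991) 49--62.

\bibitem{Miy} Y. Miyamoto, Structure of the positive solutions for supercritical elliptic equations in a ball, J. Math. Pures Appl. {\bf 102} (2014) 672--701.

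\bibitem{Pel} D. E. Pelinovsky, {\em Localization in Periodic Potentials: From Schr\"odinger Operators to the Gross--Pitaevskii Equation}, LMS Lecture Note Series {\bf 390} (Cambridge University Press, Cambridge, 2011).

\bibitem{PS} D. E. Pelinovsky and S. Sobieszek, Morse index for the ground state in the energy supercritical Gross--Pitaevskii equation, J. Differential Equations {\bf 341} (2022) 380--401; arXiv:2112.08214.

\bibitem{PWW} D. E. Pelinovsky, J. Wei, and Y. Wu, Positive solutions of the Gross--Pitaevskii equation for energy critical and supercritical nonlinearities, Nonlinearity {\bf 36} (2023) 3684--3709; arXiv:2207.10145.

\bibitem{SK} F. H. Selem and H. Kikuchi, Existence and non-existence of solution for semilinear elliptic equation with harmonic potential and Sobolev critical/supercritical nonlinearities, J. Math. Anal. Appl. {\bf 387} (2012) 746--754.

\bibitem{SKW} F. H. Selem, H. Kikuchi, and J. Wei, Existence and uniqueness of singular solution to stationary Schr\"odinger equation with supercritical nonlinearity, Discrete Contin. Dyn. Syst. {\bf 33} (2013) 4613--4626.

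\end{thebibliography}

\end{document}
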